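\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\kl}[2]{\mathrm{KL}(#1\,\|\,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\err}{\|T_\eps^\mu-T_\eps^\nu\|_{L^2(\rho)}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Tight stability of entropic Brenier maps\\ at every level of regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
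\maketitle

\begin{abstract}
Divol, Niles-Weed, and Pooladian showed that entropic Brenier maps between bounded measures are $O(1/\eps)$-Lipschitz in the target. This bound gives no information once the Wasserstein distance $\delta$ between the targets exceeds the regularization parameter $\eps$. We strengthen their theorem and determine the modulus of continuity, up to constants, jointly in $\eps$ and $\delta$ in every dimension $d\ge2$. Over bounded source densities on a cube it is $\min\{\delta/\eps,\ \delta^{1/2}\eps^{-1/4},\ \delta^{1/4}\}$, and we find the corresponding formula for $L^p$ densities for all $p>1$. For each log-concave source that is compactly supported or strongly log-concave, it is $\min\{\delta/\eps,\ \delta^{1/3}\}$. As an application, we obtain a tight stability bound for unregularized semi-discrete maps.
\end{abstract}

\section{Introduction}
Let $\rho$ be a probability density on $\R^d$ and $\mu$ a probability measure, both with finite second moment. By the theorem of \citet{Bre}, the $2$-Wasserstein distance $W_2(\rho,\mu)$ is realized by a unique transport map $T_0^\mu=\nabla\phi_0^\mu$ with $\phi_0^\mu$ convex. A \emph{stability bound} for this \emph{Brenier map} is an inequality
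\[
\|T_0^\mu-T_0^\nu\|_{L^2(\rho)}\le C\,W_2^\beta(\mu,\nu)\,.
\]
Following the work of \citet{Gig} and \citet{DM}, the case of bounded targets has recently become well understood. For a compactly supported source, one can take $\beta=1/4$ if the density is bounded \citep{Mer}. If the density is in $L^p$, one can take $\beta$ equal to
\[
\alpha_p:=\frac{p-1}{4p-2}\qquad(\alpha_\infty:=\tfrac14)\,;
\]
see \citet{RuanA} and \citet{WWa}. For the uniform measure on a convex body in dimension $d\ge2$, the optimal exponent is $1/3$ \citep{OAI}. This was extended to log-concave sources by \citet{LM}, \citet{RuanB}, and \citet{WWb}.

In practice one often computes instead the \emph{entropic Brenier map} $T_\eps^\mu$, the barycentric projection of the entropic optimal coupling with regularization $\eps>0$. \citet{CCL} proved that $\mu\mapsto T_\eps^\mu$ is Lipschitz, with a constant exponential in $1/\eps$. The main theorem of \citet{DNP} is the estimate
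\begin{equation}\label{eq:dnp}
\err\le\Bigl(1+\frac{2\sqrt{H_{\max}(\phi_\eps^\nu)H_{\max}(\psi_\eps^\nu)}}{\eps}\Bigr)W_2(\mu,\nu)\,,
\end{equation}
where $H_{\max}/\eps$ is a uniform bound on the Hessian of an entropic potential. For measures in the ball $B(0;R)$ the constant is at most $1+2R^2/\eps$, and a two-point example shows that its order is correct. As far as we know, this remains the best bound for general bounded targets; see the literature review of \citet{KW}.

A Lipschitz constant, however, only describes the smallest perturbations. For fixed $\mu\neq\nu$, the bound $(1+2R^2/\eps)W_2(\mu,\nu)$ diverges as $\eps\to0$, even when the limiting maps are known to be stable. Our aim is to find the true size of $\err$ as a function of both $\eps$ and $W_2(\mu,\nu)$.

\subsection*{Contributions}
Our general result, Theorem~\ref{thm:gen}, has the same hypotheses as \eqref{eq:dnp} and implies it. It replaces the uniform Hessian bounds by averaged quantities, which stay under control as $\eps\to0$. To describe what we obtain, let
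\begin{equation}\label{eq:omega}
\omega_\rho(\eps,\delta):=\sup\bigl\{\err:\ \mu,\nu\text{ supported in }B(0;1),\ W_2(\mu,\nu)\le\delta\bigr\}\,,
\end{equation}
and take $d\ge2$ and $\eps,\delta\in(0,1]$.

First, for an arbitrary bounded source, we lower the constant $1+2R^2/\eps$ to $1+R^2/\eps$. This is within an additive $1$ of the best possible value.

Second, for $1<p\le\infty$, the worst case over source densities on a cube with bounded $L^p$ norm is
\[
\sup_\rho\omega_\rho(\eps,\delta)\asymp\min\Bigl\{\frac\delta\eps,\ \Bigl(\frac{\delta^2}{\eps+\delta}\Bigr)^{\alpha_p}\Bigr\}\,.
\]
For bounded densities, this reads
\[
\sup_\rho\omega_\rho(\eps,\delta)\asymp
\begin{cases}
\delta/\eps&\text{if }\delta\le\eps^{3/2},\\
\delta^{1/2}\eps^{-1/4}&\text{if }\eps^{3/2}\le\delta\le\eps,\\
\delta^{1/4}&\text{if }\eps\le\delta.
\end{cases}
\]
Thus the Lipschitz rate is correct only in the first range. In the middle range, the answer is smaller than both the Lipschitz rate and the unregularized rate.

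Third, if $\rho$ is log-concave with compact support, or strongly log-concave, then
\[
\omega_\rho(\eps,\delta)\asymp\min\{\delta/\eps,\ \delta^{1/3}\}\,.
\]
Here the key step is that the entropic potentials are Lipschitz in the target, with a constant independent of $\eps$ and $d$. Theorem~\ref{thm:tight} states these two formulas precisely.

Finally, the middle range has a consequence for unregularized transport. If $\rho$ is a bounded, compactly supported density, and each target has at most $J$ atoms at mutual distance at least $\ell$, then
\[
\|T_0^\mu-T_0^\nu\|_{L^2(\rho)}\lesssim(J/\ell)^{1/12}\,W_2^{1/3}(\mu,\nu)\,,
\]
and this is tight; see Section~\ref{sec:app}.

\section{Background on optimal transport}
\subsection{Entropic optimal transport}
Let $\mathcal P_2$ be the set of probability measures on $\R^d$ whose second moment $M_2$ is finite. We identify absolutely continuous measures with their densities. For $\rho,\nu\in\mathcal P_2$ and $\eps>0$, the entropic coupling $\pi_\eps^\nu$ is the unique maximizer of
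\begin{equation}\label{eq:eot}
\iint\ip xz\dd\pi(x,z)-\eps\,\kl{\pi}{\rho\otimes\nu}
\end{equation}
over couplings of $\rho$ and $\nu$. It is the only coupling whose density with respect to $\rho\otimes\nu$ has the form
\[
\gamma_\eps^\nu(x,z)=e^{(\ip xz-\phi_\eps^\nu(x)-\psi_\eps^\nu(z))/\eps},\qquad\phi_\eps^\nu\in L^1(\rho),\quad\psi_\eps^\nu\in L^1(\nu)\,,
\]
and the potentials are unique up to an additive constant \citep{Nutz}. They extend to convex functions on $\R^d$ through
\[
\phi_\eps^\nu(x)=\eps\log\int e^{(\ip xz-\psi_\eps^\nu(z))/\eps}\dd\nu(z)\,,\qquad
\psi_\eps^\nu(z)=\eps\log\int e^{(\ip xz-\phi_\eps^\nu(x))/\eps}\dd\rho(x)\,.
\]
The conditional laws are $\pi_\eps^\nu(\cdot|x)=\gamma_\eps^\nu(x,\cdot)\nu$ and $\pi_\eps^\nu(\cdot|z)=\gamma_\eps^\nu(\cdot,z)\rho$. Their means are the forward and backward entropic Brenier maps $T_\eps^\nu(x)$ and $S_\eps^\nu(z)$. If $\phi_\eps^\nu$ is finite everywhere, then
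\[
\nabla\phi_\eps^\nu=T_\eps^\nu\,,\qquad\nabla^2\phi_\eps^\nu(x)=\eps^{-1}\Cov(\pi_\eps^\nu(\cdot|x))\,,
\]
and we set $H_{\max}(\phi_\eps^\nu):=\eps\sup_x\|\nabla^2\phi_\eps^\nu(x)\|_{\rm op}$. Otherwise $H_{\max}:=\infty$. When $\nu$ is supported in $B(0;R)$, the potential $\phi_\eps^\nu$ is $R$-Lipschitz and $H_{\max}(\phi_\eps^\nu)\le R^2$. Symmetric statements hold for $\psi_\eps^\nu$.

\subsubsection*{Related work on entropic stability}
\paragraph{Fixed regularization.} \citet{CCGT} bound the relative entropy between entropic couplings when a potential is semiconcave, and \citet{GT} use this to prove stability of gradients and Hessians. For general bounded marginals, these bounds grow polynomially in $1/\eps$.

\paragraph{Vanishing regularization.} \citet{KW} compare an entropic map with perturbed marginals to a Brenier map whose potential is smooth and strongly convex, up to an additive error $\sqrt\eps$. In the semi-discrete setting, the distance from $T_\eps^\mu$ to $T_0^\mu$ is studied by \citet{PDN}, building on \citet{Del}.

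\subsection{A transport inequality with averaged smoothness}
For a convex function $\phi:\R^d\to\R$ that is differentiable $\rho$-almost everywhere, define
\begin{align*}
D_\phi(x,h)&:=\phi(x+h)-\phi(x)-\ip{\nabla\phi(x)}h\,,\\
\Omega_\rho(\phi;t)&:=\sup\bigl\{\E\,D_\phi(X,H):\ X\sim\rho,\ \E\|H\|^2\le t^2\bigr\}\,.
\end{align*}
The supremum runs over all joint laws of $(X,H)$. We put $\Omega_\rho(\phi;t)=\infty$ if $\phi$ takes an infinite value. By Taylor's formula,
\begin{equation}\label{eq:taylor}
\Omega_\rho(\phi_\eps^\nu;t)\le\frac{H_{\max}(\phi_\eps^\nu)}{2\eps}\,t^2\,,\qquad
\Omega_\nu(\psi_\eps^\nu;t)\le\frac{H_{\max}(\psi_\eps^\nu)}{2\eps}\,t^2\,.
\end{equation}
The next lemma is the tilt-stability inequality used by \citet{DNP}, stated before any supremum is taken.

\begin{lemma}\label{lem:transport}
Suppose $\phi_\eps^\nu$ is finite everywhere. For all $x,h\in\R^d$ and every probability measure $q$ with mean $m_q$,
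\[
\ip h{m_q-T_\eps^\nu(x)}\le\eps\,\kl q{\pi_\eps^\nu(\cdot|x)}+D_{\phi_\eps^\nu}(x,h)\,.
\]
If $\nu$ is supported in $B(0;R)$, then $\|m_q-T_\eps^\nu(x)\|^2\le2R^2\,\kl q{\pi_\eps^\nu(\cdot|x)}$. The symmetric statements hold for $\psi_\eps^\nu$ and $S_\eps^\nu$.
\end{lemma}
\begin{proof}
We have $\eps\log\int e^{\ip hz/\eps}\dd\pi_\eps^\nu(z|x)=\phi_\eps^\nu(x+h)-\phi_\eps^\nu(x)$, so the first claim is the Donsker--Varadhan inequality. For the second, use $D_{\phi_\eps^\nu}(x,h)\le R^2\|h\|^2/(2\eps)$ and optimize over $h$.
\end{proof}

Unlike the Hessian, $\Omega_\rho$ can be bounded using only convexity and a Lipschitz bound. For a nonnegative integrable function $\sigma$, let
\[
A_p(\sigma):=\max_{1\le i\le d}\int_{e_i^\perp}\|t\mapsto\sigma(x+te_i)\|_{L^p(\R)}\dd x\,.
\]
If $\sigma$ is supported in $B(0;R)$, then $A_p(\sigma)\le(2R)^{(d-1)(1-1/p)}\|\sigma\|_{L^p}$. Log-concave densities decay exponentially, so they have $A_\infty<\infty$. Averaged second-order estimates like the following also underlie the unregularized results of \citet{Mer} and \citet{WWa}.

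\begin{lemma}\label{lem:avg}
Let $1<p\le\infty$ and $A_p(\rho)\le A$, and let $\phi$ be convex and $R$-Lipschitz. Then, for all $G\ge0$,
\[
\inf_{t>0}\frac{\Omega_\rho(\phi;t)+G}t\le(1+2R\sqrt d+2dRA)\,G^{\alpha_p}\,.
\]
\end{lemma}
\begin{proof}
Put $\theta=1-1/p$. For $u>0$, let $\Theta_i(x)=\phi(x+ue_i)+\phi(x-ue_i)-2\phi(x)$. On each line parallel to $e_i$, this function lies in $[0,2Ru]$. Its integral on the line is $u^2$ times the mass of the second derivative of $\phi$, hence at most $2Ru^2$. Its $L^{1/\theta}$ norm on the line is therefore at most $2Ru^{1+\theta}$, and H\"older's inequality gives $\int\Theta_i\dd\rho\le2RAu^{1+\theta}$.

If $\|h\|\le u/\sqrt d$, then $h$ is in the convex hull of the points $\pm ue_i$. Since $D_\phi(x,\cdot)$ is convex and nonnegative, $D_\phi(x,h)\le\sum_i\Theta_i(x)$. For larger $h$, we have $D_\phi(x,h)\le2R\|h\|\le2R\sqrt d\,\|h\|^2/u$. Thus
\[
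\Omega_\rho(\phi;t)\le2dRA\,u^{1+\theta}+2R\sqrt d\,t^2/u\,.
\]
For $G>0$, take $u=G^{1/(1+\theta)}$ and $t=\sqrt{uG}$, so that $G/t=G^{\theta/(2+2\theta)}=G^{\alpha_p}$. The case $G=0$ follows by monotonicity.
\end{proof}

\section{Main results}
From now on we write $W:=W_2(\mu,\nu)$. We begin with the general bound.

\begin{theorem}[Stability under averaged smoothness]\label{thm:gen}
Let $\rho,\mu,\nu\in\mathcal P_2$ and $\eps>0$. Then
\[
\err\le W+\inf_{t>0}\frac{\Omega_\rho(\phi_\eps^\nu;t)+G}t\,,
\]
where $G:=\min\{\Omega_\nu(\psi_\eps^\nu;2W),\ 2M_2(\rho)^{1/2}W\}$. If $\rho$ is supported in $B(0;R)$, the same holds with $G:=\min\{R^2W^2/(2\eps),\ 2RW\}$.
\end{theorem}

Inserting \eqref{eq:taylor} and optimizing over $t$ gives exactly \eqref{eq:dnp}. The next corollary improves Corollary~3.3 and the first part of Corollary~3.5 of \citet{DNP}.

\begin{corollary}[Entropic stability for bounded sources]\label{cor:bdd}
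Let $\rho$ be supported in $B(0;R)$, and let $\mu,\nu\in\mathcal P_2$.
\begin{enumerate}
\item[(a)] If $\nu$ is supported in $B(0;R)$, then $\err\le(1+R^2/\eps)\,W$.
\item[(b)] If moreover $\|\rho\|_{L^p}\le M$ with $1<p\le\infty$, then
\[
\err\le W+C(d,R,p,M)\Bigl(\frac{W^2}{\eps+W}\Bigr)^{\alpha_p}.
\]
\item[(c)] If $T_\eps^\nu$ is $\Lambda$-Lipschitz on $\R^d$, with no condition on the support of $\nu$, then
\[
\err\le W+\min\bigl\{RW\sqrt{\Lambda/\eps},\ 2\sqrt{\Lambda RW}\bigr\}\,.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Use the second value of $G$. In case (c) we have $\Omega_\rho(\phi_\eps^\nu;t)\le\Lambda t^2/2$, so the infimum is at most $\sqrt{2\Lambda G}$. Taking $\Lambda=R^2/\eps$ gives (a). Part (b) follows from Lemma~\ref{lem:avg}, since $G\le C(R)W^2/(\eps+W)$.
\end{proof}

\begin{remark}[Tightness of the Lipschitz constant]\label{rmk:lip}
The example of \citet[Remark~3.4]{DNP} shows that the coefficient of $R^2/\eps$ in (a) is optimal for $d\ge2$. Take $\rho$, $\mu$, $\nu$ uniform on $\pm Re_2$, $\pm Re_1$, $\pm R(\cos\theta,\sin\theta)$, respectively. The two maps are at distance $R\tanh(R^2\sin\theta/\eps)$, and the ratio of this to $W$ tends to $R^2/\eps$ as $\theta\to0$.

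The order $1/\eps$ is needed even on the line, where $\mu\mapsto T_0^\mu$ is an isometry. Let $m=(3+e^{1/\eps})^{-1}$, $\mu_t=(1-2m)\delta_0+2m\delta_t$, and $\rho=\mu_1$. The mass $q(t)$ that $\pi_\eps^{\mu_t}$ gives to $(1,t)$ solves $q(1-4m+q)=e^{t/\eps}(2m-q)^2$. Hence $q(1)=m$ and $q'(1)\ge m/(4\eps)$. As $T_\eps^{\mu_t}(1)=tq(t)/(2m)$, the Lipschitz constant is at least $1/(8\eps)$.
\end{remark}

Log-concavity of the source leads to a better rate. We use the following assumption.
\begin{description}
\item[(LC)] The density $\rho$ is log-concave and supported in $B(0;r)$, in which case $K:=2r$; or $e^{\kappa\|x\|^2/2}\rho$ is log-concave for some $\kappa>0$, in which case $K:=\kappa^{-1/2}$.
\end{description}

\begin{theorem}[Improved stability under log-concavity]\label{thm:lc}
Suppose \textbf{(LC)} holds and $\mu,\nu$ are supported in $B(0;R)$. Then, for every $\eps>0$,
\begin{align}
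\Var_\rho(\phi_\eps^\mu-\phi_\eps^\nu)&\le K^2W^2\,,\label{eq:pot}\\
\err&\le\min\Bigl\{\Bigl(1+\frac{2RK}\eps\Bigr)W,\ 4\sqrt d\,\bigl(A_\infty(\rho)R^2KW\bigr)^{1/3}\Bigr\}\,.\label{eq:third}
\end{align}
\end{theorem}

For $\eps=0$, inequality \eqref{eq:pot} is due to \citet{LM}, with the same constants, and to \citet{RuanB} in the strongly log-concave case. It is an equality when $\rho=N(0,\kappa^{-1}I)$ and $\nu$ is a translate of $\mu$.

Our central result is that these upper bounds are attained at every scale.

\begin{theorem}[Tight modulus of continuity]\label{thm:tight}
Let $d\ge2$. The following hold for all $\eps,\delta\in(0,1]$.
\begin{enumerate}
\item[(a)] Let $1<p\le\infty$ and $M\ge4000$, and let $\mathcal S$ be the set of probability densities on $[-1,1]^d$ with $\|\rho\|_{L^p}\le M$. With constants depending only on $d,p,M$,
\[
\sup_{\rho\in\mathcal S}\omega_\rho(\eps,\delta)\asymp\min\Bigl\{\frac\delta\eps,\ \Bigl(\frac{\delta^2}{\eps+\delta}\Bigr)^{\alpha_p}\Bigr\}\,.
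\]
This remains true if we also require $\rho\ge2^{-d-1}$ on the cube.
\item[(b)] For every $\rho$ satisfying \textbf{(LC)}, with constants depending only on $\rho$,
\[
\omega_\rho(\eps,\delta)\asymp\min\{\delta/\eps,\ \delta^{1/3}\}\,.
\]
\end{enumerate}
\end{theorem}

The upper bounds follow from Corollary~\ref{cor:bdd} and Theorem~\ref{thm:lc}, because both right-hand sides are at least $\delta/2$. The lower bounds use discrete targets and are proved in Appendix~\ref{app:lower}.

\subsection{Proof of Theorem~\ref{thm:gen}}
We use the coupling construction of \citet{DNP}. Let $\tau$ be an optimal coupling of $\mu$ and $\nu$, and define two laws for a triple $(X,Y,Z)$ by
\[
\dd P=\gamma_\eps^\mu(x,y)\dd\rho(x)\dd\tau(y,z)\,,\qquad\dd Q=\gamma_\eps^\nu(x,z)\dd\rho(x)\dd\tau(y,z)\,.
\]
Under both laws, $X\sim\rho$ and $(Y,Z)\sim\tau$. Put $I=\kl PQ$ and $\tilde I=\kl QP$. The function $\eps\log(\mathrm dP/\mathrm dQ)$ is the sum of $\ip x{y-z}$, an integrable function of $x$, and an integrable function of $(y,z)$. So $I$ and $\tilde I$ are finite, and
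\begin{equation}\label{eq:sym}
\eps(I+\tilde I)=\iint\ip{S_\eps^\mu(y)-S_\eps^\nu(z)}{y-z}\dd\tau(y,z)\,.
\end{equation}
The theorem is the combination of the next two propositions.

\begin{prop}
We have $\err\le W+\inf_{t>0}t^{-1}\bigl(\Omega_\rho(\phi_\eps^\nu;t)+\eps I\bigr)$.
\end{prop}
\begin{proof}
We may assume that $\phi_\eps^\nu$ is finite everywhere. Let $q_x$ be the law of $Z$ given $X=x$ under $P$, and let $\Delta(x)=m_{q_x}-T_\eps^\nu(x)$, which is in $L^2(\rho)$. Then
\[
T_\eps^\mu(x)-T_\eps^\nu(x)=\E_P[Y-Z\mid X=x]+\Delta(x)\,.
\]
By Jensen's inequality, the first term has $L^2(\rho)$ norm at most $W$. The chain rule and data processing give $\int\kl{q_x}{\pi_\eps^\nu(\cdot|x)}\dd\rho(x)\le I$. If $\Delta\ne0$, apply Lemma~\ref{lem:transport} with $h=t\Delta(x)/\|\Delta\|_{L^2(\rho)}$ and integrate. This yields $t\|\Delta\|_{L^2(\rho)}\le\eps I+\Omega_\rho(\phi_\eps^\nu;t)$.
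\end{proof}

\begin{prop}
For either value of $G$ in Theorem~\ref{thm:gen}, we have $\eps I\le G$.
\end{prop}
\begin{proof}
Conditioning on $(Y,Z)$ shows that $I=\iint\kl{\pi_\eps^\mu(\cdot|y)}{\pi_\eps^\nu(\cdot|z)}\dd\tau$, and similarly for $\tilde I$. If $\psi_\eps^\nu$ is finite everywhere, apply Lemma~\ref{lem:transport} to it with $q=\pi_\eps^\mu(\cdot|y)$ and $h=2(y-z)$. Integrating and using \eqref{eq:sym}, we get
\[
2\eps(I+\tilde I)\le\eps I+\Omega_\nu(\psi_\eps^\nu;2W)\,,
\]
so $\eps I\le\Omega_\nu(\psi_\eps^\nu;2W)$.

Next let $\sigma$ be the $L^2(\tau)$ norm of $S_\eps^\mu(y)-S_\eps^\nu(z)$. Then $\eps(I+\tilde I)\le\sigma W$ by \eqref{eq:sym}, and $\sigma\le2M_2(\rho)^{1/2}$ by Jensen's inequality. This proves the bounds that are linear in $W$. If $\rho$ is supported in $B(0;R)$, Lemma~\ref{lem:transport} applied to $\psi_\eps^\mu$ gives $\sigma^2\le2R^2\tilde I$. Hence
\[
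\eps I\le\sigma W-\frac{\eps\sigma^2}{2R^2}\le\frac{R^2W^2}{2\eps}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lc}}
Under \textbf{(LC)} we have $H_{\max}(\psi_\eps^\nu)\le K^2$. This is clear for bounded support. Otherwise each $\pi_\eps^\nu(\cdot|z)$ is $\kappa$-strongly log-concave, and the Brascamp--Lieb inequality applies, as in \citet{CP}. The first bound in \eqref{eq:third} now follows from \eqref{eq:dnp}.

For \eqref{eq:pot}, we linearize along a geodesic and use a Bochner formula, as \citet{LM} do for $\eps=0$. We apply the formula to each conditional law of the source. The curvature contributed by $\phi_\eps$ then absorbs the extra term created by the regularization; see \eqref{eq:cancel}.

\paragraph{Reductions.}
Log-concave measures satisfy a Poincar\'e inequality \citep{Bob}. By the Lipschitz bound just proved, both sides of \eqref{eq:pot} are then $W_2$-continuous in targets supported in $B(0;R)$. So we may assume that $\mu$ and $\nu$ have finite support.

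For a target $\sum_{j=1}^Jm_j\delta_{y_j}$ with $m_j>0$ and repetitions allowed, the potential is $\phi(x)=\eps\log\sum_j\beta_je^{\ip x{y_j}/\eps}$. Here $\beta$ is the unique probability vector such that
\begin{equation}\label{eq:marg}
\int p_j\dd\rho=m_j\quad\text{for all }j\,,\qquad\text{where }p_j(x):=\beta_je^{(\ip x{y_j}-\phi(x))/\eps}\,.
\end{equation}
Let $\rho_n$ be $\rho*N(0,I/n)$ conditioned on $B(0;r)$ in the first case of \textbf{(LC)}, and on $B(0;n)$ in the second. It is log-concave, and in the second case it is strongly log-concave with constant $(\kappa^{-1}+n^{-1})^{-1}$. Also $\rho_n\to\rho$ in $L^1$, and almost everywhere along a subsequence. Every limit point of the corresponding vectors $\beta^n$ solves \eqref{eq:marg}, so the potentials converge pointwise. Fatou's lemma, applied to $\Var_{\rho_n}(F)=\frac12\iint(F(x)-F(x'))^2\rho_n(x)\rho_n(x')\dd x\dd x'$, passes \eqref{eq:pot} to the limit. We may therefore assume that $\rho=e^{-V}$ on a closed ball $B(0;r)$, with $V$ smooth and convex, and with $\nabla^2V\succeq\kappa I$ in the second case.

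\paragraph{Linearization.}
Write a geodesic from $\nu$ to $\mu$ as $\sum_jm_j\delta_{y_j(t)}$, where $y_j(t)=z_j+tv_j$ and $\sum_jm_j\|v_j\|^2=W^2$. At a given time $t$, let $(X,\mathsf J)$ have law $p_j(x)\dd\rho(x)$. Inside an expectation, a family of functions $F=(F_j)$ stands for $F_{\mathsf J}(X)$.

For $b\in\R^J$, put $\bar b=\sum_jb_jp_j$ and $(\mathcal Lb)_j=\int(b_j-\bar b)p_j\dd\rho$. The matrix $\mathcal L$ is symmetric, with quadratic form $\E\Var(b_{\mathsf J}|X)$. Its kernel consists of the constant vectors, and its range of the vectors with sum zero. It is also the Jacobian of \eqref{eq:marg} with respect to $\log\beta$, so $\beta$ is smooth in $t$ by the implicit function theorem. It suffices to show, for each $t$, that $f:=\partial_t\phi-\int\partial_t\phi\dd\rho$ satisfies $\E f^2\le K^2W^2$, and then to integrate in $t$.

Choose $b$ with $(\mathcal Lb)_j=\int fp_j\dd\rho$, and set $k_j=\bar b-b_j$ and $s_j=f+k_j$. Then
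\[
\E[k\mid X]=0\,,\qquad\E[s\mid\mathsf J]=0\,.
\]
The family $\eps\,\partial_t\log p_j=\ip x{v_j}+\eps\,\partial_t\log\beta_j-\partial_t\phi$ has mean zero given $X$, since $\sum_jp_j=1$. It has mean zero given $\mathsf J$ by \eqref{eq:marg}. It is therefore orthogonal to $s$, which is a function of $x$ plus a function of $j$. This gives $\E f^2=\E[s\ip X{v_{\mathsf J}}]$.

Write $p_j\rho=e^{-U_j}$ and $\dv_j\zeta=\dv\zeta-\ip{\nabla U_j}\zeta$. Since $\int s_je^{-U_j}=0$, the Neumann problem $-\dv_j\nabla u_j=s_j$ on the ball has a smooth solution. The fields $\xi_j=\nabla u_j$ satisfy
\begin{equation}\label{eq:ibp}
\E[sF]=\E\ip\xi{\nabla F}\qquad\text{for every smooth family }F\,.
\end{equation}
In particular $\E f^2=\E\ip\xi{v_{\mathsf J}}\le W(\E\|\xi\|^2)^{1/2}$. The next proposition therefore completes the proof of \eqref{eq:pot}.

\begin{prop}
We have $\E\|\xi\|^2\le K^2\,\E f^2$.
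\end{prop}
\begin{proof}
Write $M[\zeta]=\ip\zeta{M\zeta}$, and let $w\ge0$ be a smooth function of $x$. We have $\nabla^2U_j=\nabla^2V+\Sigma$, where $\Sigma(x)=\eps^{-2}\Cov(y_{\mathsf J}|X=x)$. Differentiating $s_j=-\dv_j\xi_j$ gives
\[
\ip{\xi_j}{\nabla s_j}=-\dv_j(\nabla^2u_j\,\xi_j)+\|\nabla^2u_j\|_{\rm HS}^2+(\nabla^2V+\Sigma)[\xi_j]\,.
\]
On the boundary sphere $\ip x{\xi_j}=0$, and differentiating this along $\xi_j$ gives $\ip x{\nabla^2u_j\,\xi_j}=-\|\xi_j\|^2$. So when we integrate the identity against $we^{-U_j}$, the boundary term is nonnegative, and
\[
\E[w\ip\xi{\nabla s}]\ge\E\ip{\nabla w}{\nabla^2u\,\xi}+\E\bigl[w(\nabla^2V+\Sigma)[\xi]\bigr]\,.
\]
Now use \eqref{eq:ibp} with $F=ws$ and with $F=\ip\xi{\nabla w}$. Since $\E[ws^2]=\E[wf^2]+\E[wk^2]$, we obtain
\begin{equation}\label{eq:bochner}
\E[wf^2]+\E[wk^2]\ge\E\bigl[(w\nabla^2V+w\Sigma-\nabla^2w)[\xi]\bigr]+2\,\E[s\ip\xi{\nabla w}]\,.
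\end{equation}

It remains to remove the term $\E[wk^2]$. We have $\nabla k_j=\nabla\bar b=\eps^{-1}\Cov(b_{\mathsf J},y_{\mathsf J}|X=x)$. By Cauchy--Schwarz, every vector $\zeta$ satisfies
\[
2\ip\zeta{\nabla\bar b(x)}\le\E[k^2|X=x]+\Sigma(x)[\zeta]\,.
\]
Moreover, \eqref{eq:ibp} gives $\E[wk^2]=\E[swk]=\E[w\ip\xi{\nabla\bar b}]+\E[k\ip\xi{\nabla w}]$. Together these imply
\begin{equation}\label{eq:cancel}
\E[wk^2]\le\E\bigl[w\Sigma[\xi]\bigr]+2\,\E[k\ip\xi{\nabla w}]\,.
\end{equation}
Combining \eqref{eq:bochner} and \eqref{eq:cancel} leaves an inequality in which $\eps$ does not appear:
\[
\E[wf^2]\ge\E\bigl[(w\nabla^2V-\nabla^2w)[\xi]\bigr]+2\,\E[f\ip\xi{\nabla w}]\,.
\]
In the strongly log-concave case, $w=1$ gives $\kappa\,\E\|\xi\|^2\le\E f^2$. In the other case, $w=r^2-\|x\|^2$ gives
\[
2\,\E\|\xi-fX\|^2\le\E[(r^2+\|X\|^2)f^2]\le2r^2\,\E f^2\,,
\]
and so $\E\|\xi\|^2\le4r^2\,\E f^2$.
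\end{proof}

\paragraph{From potentials to maps.}
We use a version of the reverse Poincar\'e inequality of \citet{DM}. Let $g$ be a difference of two smooth convex $R$-Lipschitz functions on a bounded interval, so that $|g'|\le2R$ and $\int|g''|\le4R$. Subtract the mean of $g$, which can only decrease $\int g^2$. Integration by parts gives $\int(g')^2\le8R\|g\|_\infty$. Since $g$ has a zero, $\|g\|_\infty^3\le3\int g^2|g'|\le6R\int g^2$. Hence
\[
\int(g')^2\le16R^{4/3}\Bigl(\int g^2\Bigr)^{1/3}.
\]
Apply this to $g=\phi_\eps^\mu-\phi_\eps^\nu$, centered under $\rho$, on each interval $\{t:\rho(x+te_i)>l\}$ with $x\in e_i^\perp$ and $l>0$. The pairs $(x,l)$ for which this interval has positive length form a set of measure at most $A_\infty(\rho)$. Integrating over them and using H\"older's inequality, we get
\[
\int|\partial_ig|^2\dd\rho\le16R^{4/3}A_\infty(\rho)^{2/3}\Var_\rho(g)^{1/3}\,.
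\]
Summing over $i$ and using \eqref{eq:pot} proves \eqref{eq:third}.\qed

\section{Application: Tight stability of semi-discrete optimal transport maps}\label{sec:app}
\citet{DNP} pass from entropic to unregularized maps through the inequality
\begin{equation}\label{eq:triangle}
\|T_0^\mu-T_0^\nu\|_{L^2(\rho)}\le\|T_0^\mu-T_\eps^\mu\|_{L^2(\rho)}+\|T_0^\nu-T_\eps^\nu\|_{L^2(\rho)}+\err\,.
\end{equation}
Their Theorem~4.3 gives the exponent $1/3$ for discrete targets when $\rho$ is H\"older continuous and bounded above and below on a convex set. Its constant depends on the smallest weight and on the number, separation, and angles of the atoms. We follow the same route, with a bias estimate that needs only an upper bound on $\rho$.

Let $\rho\in\mathcal P_2$ have a density, and let $\mu$ have atoms $y_1,\dots,y_J$ at mutual distance at least $\ell$. Then $\phi_0^\mu=\max_jf_j$, where $f_j$ is affine with gradient $y_j$. The gap $g_j:=\phi_0^\mu-f_j$ is convex and nonnegative, and its zero set is the Laguerre cell $L_j$. Define
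\[
\mathcal G:=\int\sum_jg_j(x)\,\pi_\eps^\mu(y_j|x)\dd\rho(x)\,,\qquad\Xi:=\log\sum_je^{-g_j/(2\eps)}\in[0,\log J]\,.
\]

\begin{prop}[Bias in the semi-discrete setting]\label{prop:bias}
For every $\eps>0$ and every nonnegative integrable function $\sigma$,
\begin{equation}\label{eq:gap}
\mathcal G\le2\eps\int\Xi\dd\rho\,,\qquad\int\Xi\,\sigma\dd x\le4d\,A_\infty(\sigma)\,\frac{J\eps}\ell\,.
\end{equation}
If $\mu$ is supported in $B(0;R)$ and $A_\infty(\rho)\le A$, then
\begin{equation}\label{eq:bias}
\|T_0^\mu-T_\eps^\mu\|_{L^2(\rho)}\le C(d,R,A)\,(J/\ell)^{1/4}\sqrt\eps\,.
\end{equation}
\end{prop}
The proof is in Appendix~\ref{app:bias}.

\begin{theorem}[Tight stability in the semi-discrete setting]\label{thm:sd}
Let $\rho,\mu,\nu$ be supported in $B(0;R)$, with $\rho\le M$. Suppose each of $\mu$ and $\nu$ has at most $J$ atoms, at mutual distance at least $\ell\in(0,1]$. Then
\[
\|T_0^\mu-T_0^\nu\|_{L^2(\rho)}\le C(d,R,M)\,(J/\ell)^{1/12}\,W^{1/3}\,.
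\]
\end{theorem}
\begin{proof}
Put $n=J/\ell\ge1$. By \eqref{eq:triangle}, \eqref{eq:bias}, and Corollary~\ref{cor:bdd}(b), the left side is at most $C(n^{1/4}\eps^{1/2}+W^{1/2}\eps^{-1/4})+W$. Choose $\eps=W^{2/3}n^{-1/3}$, and use $W\le2R$.
\end{proof}

\begin{remark}[Tightness of Theorem~\ref{thm:sd}]
Let $d\ge2$. For each even $N$ and each $a\le1/(10N)$, the construction in Proposition~\ref{prop:chain} with $p=\infty$ has $J/\ell\asymp N^2$ and $W\lesssim a^{3/2}N^{-1/2}$. The upper bound is then $O(\sqrt a)$. The two Brenier maps differ by a unit vector on a set of mass at least $a/2$, so the bound is attained up to a constant.
\end{remark}

\section{Conclusion}
We have determined the modulus of continuity of entropic Brenier maps in dimension $d\ge2$, jointly in the regularization and in the size of the perturbation. Under \textbf{(LC)} the answer holds for each individual source. For $L^p$ densities it is a worst case over the class, and our extremal source depends on $(\eps,\delta)$. We have not determined the full modulus on the line, where Remark~\ref{rmk:lip} only settles the order of the Lipschitz constant. Nor have we determined it for log-concave sources outside \textbf{(LC)}; for these, Theorem~\ref{thm:gen} and Lemma~\ref{lem:avg} give the exponent $1/4$ uniformly in $\eps$.

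\appendix
\section{Proof of the bias estimate}\label{app:bias}
\begin{proof}[Proof of Proposition~\ref{prop:bias}]
Consider a coupling of $\rho$ and $\mu$ with conditional probabilities $p_j(x)$, and let $\mathsf H(p)=-\sum_jp_j\log p_j$. Up to a constant depending only on the marginals, the objective \eqref{eq:eot} equals $\int(\eps\mathsf H(p)-\sum_jp_jg_j)\dd\rho$. This integral vanishes for the Brenier coupling, so it is nonnegative for $\pi_\eps^\mu$. For the latter coupling, the Gibbs variational principle then gives
\[
\mathcal G\le2\eps\int\mathsf H(p)\dd\rho-\mathcal G=2\eps\int\Bigl(\mathsf H(p)-\sum_jp_j\frac{g_j}{2\eps}\Bigr)\dd\rho\le2\eps\int\Xi\dd\rho\,.
\]
Almost every point lies in exactly one cell, and $\|\nabla g_j\|\ge\ell$ almost everywhere outside $L_j$. Using $\log(1+t)\le t$, we get, almost everywhere,
\[
\Xi\le\sum_je^{-g_j/(2\eps)}\mathbf 1_{L_j^c}\le\frac{2\eps}\ell\sum_j\sum_{i=1}^d\bigl|\partial_ie^{-g_j/(2\eps)}\bigr|\,.
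\]
On each line, $e^{-g_j/(2\eps)}$ is log-concave with values in $(0,1]$, so its total variation is at most $2$. This proves \eqref{eq:gap}.

Finally, the inequality $\phi_0^\mu(x+h)\ge f_j(x)+\ip h{y_j}$ can be written as
\[
\ip h{y_j-T_0^\mu(x)}\le g_j(x)+D_{\phi_0^\mu}(x,h)\,.
\]
Take $h=h(x)$ proportional to $T_\eps^\mu-T_0^\mu$, with $L^2(\rho)$ norm $t$, and integrate against $\pi_\eps^\mu$. This gives $t\|T_\eps^\mu-T_0^\mu\|_{L^2(\rho)}\le\mathcal G+\Omega_\rho(\phi_0^\mu;t)$. Since $\mathcal G\le8dAJ\eps^2/\ell$, Lemma~\ref{lem:avg} yields \eqref{eq:bias}.
\end{proof}

\section{Proof of the lower bounds}\label{app:lower}
For $\delta\in(0,1]$ and $\delta'>0$, the modulus \eqref{eq:omega} satisfies
\begin{equation}\label{eq:subadd}
\omega_\rho(\eps,\delta)\ge\delta\,,\qquad\omega_\rho(\eps,\delta)\ge\tfrac12\min\{1,\delta/\delta'\}\,\omega_\rho(\eps,\delta')\,.
\end{equation}
For the first inequality, compare two Dirac masses. For the second, cut a Wasserstein geodesic, which stays supported in the unit ball, into $\lceil\delta'/\delta\rceil$ equal pieces.

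\subsection{Log-concave sources}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tight}(b)]
We adapt the three-atom example of \citet{OAI}. Translating $\rho$ does not change $\omega_\rho$, so we may assume that $\rho$ is bounded below on a cube $[-r_0,r_0]^d$ with $0<r_0\le1$. For $0<a\le r_0/2$, let $\nu$ be the image of $\rho$ under the gradient of $\max\{|x_1|,a\}$. Its atoms are $\pm e_1$ and $0$. Obtain $\mu$ by moving the atom at $0$ to $ae_2$. Then $W^2\le2A_\infty(\rho)a^3$.

On a line parallel to $e_1$, the middle cell of $\nu$ is $\mathcal I=(-a,a)$. The middle cell of $\mu$ is an interval $\mathcal I'$ of length $2(ax_2+c)_+$, for some constant $c$. We have
\[
|(\mathcal I\triangle\mathcal I')\cap[-2a,2a]|\ge\min\{a,\ 2|ax_2+c-a|\}\,.
\]
Indeed, if $\mathcal I'\subset[-2a,2a]$, this follows by comparing lengths. Otherwise $\mathcal I'$ misses $\mathcal I$ or contains one of the intervals $\pm(a,2a)$. The right side is at least $ar_0$ for half of the values $x_2\in[-r_0,r_0]$. On $\mathcal I\triangle\mathcal I'$ the first coordinates of the Brenier maps differ by $1$. Hence $\|T_0^\mu-T_0^\nu\|_{L^2(\rho)}\gtrsim\sqrt a$.

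By \eqref{eq:bias}, there is $C_1\ge1$ such that the entropic maps are also at distance $\gtrsim\sqrt a$ whenever $a\ge C_1\eps$. Take $a=C_1\max\{\eps,\delta^{2/3}\}$. If $a\le r_0/2$, then \eqref{eq:subadd} with $\delta'\asymp a^{3/2}$ gives $\omega_\rho(\eps,\delta)\gtrsim\delta/a$, as required. If $a>r_0/2$, the same follows from $\omega_\rho(\eps,\delta)\ge\delta$.
\end{proof}

\subsection{Sources with an $L^p$ density}
We replace the single thin cell by a chain of thin cells whose walls tilt in alternating directions. Each atom moves very little, but the resulting changes in the potential add up along the chain. Together they displace an interface across which the map has a jump of unit size.

\begin{prop}\label{prop:chain}
Let $d\ge2$. There is $c_0=c_0(d)\in(0,1/10]$ with the following property. Let $1<p\le\infty$, let $N\ge2$ be even, let $0<a\le1/(10N)$, and put $\lambda=a^{1/(p-1)}$, with $\lambda=1$ if $p=\infty$. Then there exist a density $\rho\ge2^{-d-1}$ on $[-1,1]^d$ with $\|\rho\|_{L^p}\le4000$, and targets $\mu^0,\mu^1$ in $B(0;1)$, such that $W_2^2(\mu^0,\mu^1)\lesssim\lambda^2a^3/N$ and
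\[
\|T_\eps^{\mu^0}-T_\eps^{\mu^1}\|_{L^2(\rho)}\ge\sqrt a/3\qquad\text{whenever }\eps N\le c_0\lambda a\,.
\]
\end{prop}
\begin{proof}
We first choose the two Brenier potentials, and then choose $\rho$ so that corresponding cells have equal mass. All sets are subsets of the cube, and null sets are ignored.

\emph{The cells.} For $s\in\{0,1\}$ and $1\le k\le N$, let
\[
c_k^s(x_2)=4ka+sa\bigl(\tfrac14+(-1)^kx_2\bigr)\,.
\]
For $|x_2|\le1$ we have $0<c_1^s<\dots<c_N^s<1/2$ and $|c_k^1-c_k^0|\le5a/4$. Define the affine functions
\[
f_j^s(x)=\frac\lambda{8N}\sum_{k=1}^j\bigl(x_1-c_k^s(x_2)\bigr)\quad(0\le j\le N)\,,\qquad f_{N+1}^s(x)=x_2-\frac58-\frac{s\lambda a}{64}\,.
\]
Their gradients are
\[
y_j^s=\frac\lambda{8N}\bigl(je_1+sa\,\mathbf 1_{\{j\text{ odd}\}}e_2\bigr)\quad(0\le j\le N)\,,\qquad y_{N+1}^s=e_2\,.
\]
For each $s$, these points lie in the unit ball at mutual distance at least $\lambda/(8N)$.

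The function $F^s=\max_{j\le N}f_j^s$ is $\frac18$-Lipschitz and takes values in $[0,\frac18]$ on the cube. So $f_{N+1}^s-F^s$ is strictly increasing in $x_2$, and vanishes at a height $x_2=b^s(x_1)\in[\frac58,\frac78]$. With $c_0^s=-\infty$ and $c_{N+1}^s=+\infty$, the cells of $\max_jf_j^s$ are
\[
L_j^s=\{c_j^s<x_1<c_{j+1}^s,\ x_2<b^s\}\quad(0\le j\le N)\,,\qquad L_{N+1}^s=\{x_2>b^s\}\,.
\]
Since $F^0$ does not depend on $x_2$ and $|F^1-F^0|\le5a/32$, we have $|b^1-b^0|\le a$. For $x_1<0$ we have $F^s=0$. For $x_1>1/2$ we have $F^s=f_N^0-s\lambda a/32$, because $N$ is even, and so $b^1=b^0-\lambda a/64$ there.

\emph{The source.} Let $\mathsf m$ be the uniform probability measure on the cube, and set
\begin{align*}
E_{k-1}&=\bigl\{4ka-\tfrac a8<x_1<4ka,\ -\tfrac12<(-1)^kx_2<-\tfrac38\bigr\}\qquad(1\le k\le N)\,,\\
E_N&=\bigl\{x_1>\tfrac12,\ b^1<x_2<b^0\bigr\}\,,\\
E_{N+1}&=\bigl\{x_1<0,\ \tfrac{\lambda a}{256}<x_2-\tfrac58<\tfrac{3\lambda a}{256}\bigr\}\,.
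\end{align*}
The description of the cells shows that $E_j\subset L_j^0\cap L_{j+1}^1$ for all $j$, with indices taken modulo $N+2$. Also $\mathsf m(E_j)=a/256$ for $j<N$, and $\mathsf m(E_N)=\mathsf m(E_{N+1})=\lambda a/512$.

Let $\zeta_j=\sum_{i=0}^j(\mathsf m(L_i^1)-\mathsf m(L_i^0))$, so that $\zeta_{-1}=\zeta_{N+1}=0$. For $0\le j\le N$, the union $\bigcup_{i\le j}L_i^s$ is $\{x_1<c_{j+1}^s,\ x_2<b^s\}$. Hence $|\zeta_j|\le\frac58a+\frac12a\le2a$. Define
\[
\tilde\rho=\mathsf m+\sum_{j=0}^{N+1}(3a+\zeta_j)\,\mathsf m(\,\cdot\mid E_j)\,.
\]
The added masses lie in $[a,5a]$, and they balance every cell:
\[
\tilde\rho(L_j^1)-\tilde\rho(L_j^0)=(\zeta_j-\zeta_{j-1})+(3a+\zeta_{j-1})-(3a+\zeta_j)=0\,.
\]
The total mass of $\tilde\rho$ lies in $[1,2]$. Let $\rho$ be its normalization, so that $\rho\ge2^{-d-1}$. The density $\mathrm d\rho/\mathrm d\mathsf m$ is at most $1281$ outside $E_N\cup E_{N+1}$, and at most $2561/\lambda$ on that set. For $p<\infty$, the set has $\mathsf m$-measure at most $\lambda a=\lambda^p$. Thus $\|\rho\|_{L^p}\le\|\mathrm d\rho/\mathrm d\mathsf m\|_{L^p(\mathsf m)}\le4000$ for every $p$.

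\emph{The targets.} Let $\mu^s=\sum_j\rho(L_j^s)\delta_{y_j^s}$, whose Brenier potential is $\max_jf_j^s$. The two targets have the same weights. Only the atoms with odd $j<N$ move, each by $\lambda a/(8N)$. Their cells $L_j^0$ lie in $\{0<x_1<4Na\}$, which has mass $O(Na)$. Therefore $W_2^2(\mu^0,\mu^1)\lesssim\lambda^2a^3/N$.

\emph{The entropic maps.} Let $\mathcal G^s$ be the quantity $\mathcal G$ of Proposition~\ref{prop:bias} for $\mu^s$. In \eqref{eq:gap}, take $\sigma$ to be the restriction of $\rho$ to the complement of $E_N\cup E_{N+1}$. On $E_N\cup E_{N+1}$, which has mass at most $10a$, use $\Xi\le\log(N+2)\le N$. If $\eps N\le c_0\lambda a$, this gives
\[
\mathcal G^s\le C(d)\,\frac{\eps^2N^2}\lambda+20\,\eps Na\le C'(d)\,c_0\lambda a^2\,.
\]
Let $E=E_{N+1}$, so that $\rho(E)\ge a/2$, and let $q^s(x)=\pi_\eps^{\mu^s}(e_2|x)$. On $E$, every atom of $\mu^0$ other than $e_2$ has gap at least $\lambda a/256$. The same is true of the atom $e_2$ of $\mu^1$. For $c_0$ small enough, it follows that
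\[
\int_E(1-q^0+q^1)\dd\rho\le\frac{256(\mathcal G^0+\mathcal G^1)}{\lambda a}\le\frac{\rho(E)}4\,.
\]
The second coordinate of $T_\eps^{\mu^0}$ equals $q^0$, while that of $T_\eps^{\mu^1}$ is at most $q^1+1/4$. Their difference thus has $\rho$-average at least $1/2$ over $E$. The two maps are therefore at distance at least $\frac12\sqrt{\rho(E)}\ge\sqrt a/3$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tight}(a)]
Put $\eta=\max\{\eps,\delta\}$. Since $\delta/\eta=\min\{\delta/\eps,1\}$, it is enough to find an admissible $\rho$ for which
\[
\omega_\rho(\eps,\delta)\gtrsim(\delta^2/\eta)^{\alpha_p}\qquad\text{or}\qquad\omega_\rho(\eps,\delta)\gtrsim\delta/\eta\,.
\]
If $\eta$ exceeds a constant $\eta_0=\eta_0(d,p)$, the second bound follows from \eqref{eq:subadd}. So assume $\eta\le\eta_0$.

With $\lambda=a^{1/(p-1)}$, let $a$ be the smallest positive number such that
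\[
\lambda a^2\ge\delta^2/\eta\qquad\text{and}\qquad c_0\lambda a\ge2\eta\,.
\]
Let $N$ be the largest even integer not exceeding $c_0\lambda a/\eta$. Then $N\ge2$, $N\asymp\lambda a/\eta$, and $\eps N\le c_0\lambda a$. If the first constraint is an equality, then $Na\le c_0\delta^2/\eta^2\le1/10$. If the second is an equality, then $N=2$, and $Na\le1/10$ provided $\eta_0$ is small. In both cases Proposition~\ref{prop:chain} applies, and together with \eqref{eq:subadd} it gives
\[
\omega_\rho(\eps,\delta')\gtrsim\sqrt a\,,\qquad\text{where }\delta':=\sqrt{\lambda a^2\eta}\ge\delta\,.
\]
In the first case, $\delta'=\delta$ and $\sqrt a=(\lambda a^2)^{\alpha_p}=(\delta^2/\eta)^{\alpha_p}$. In the second case, $\delta'\asymp\eta\sqrt a$, and \eqref{eq:subadd} gives $\omega_\rho(\eps,\delta)\gtrsim\delta/\eta$.
\end{proof}

\end{document}
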